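\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\row}{\mathrm{row}}

\title{Scattering of Arbitrary States in the Box Ball System\\
Associated with Antisymmetric Tensor Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We solve the box ball system whose boxes are columns of height $k$.
Its states are in bijection with finite sequences of solitons modulo the two body
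scattering rule, and each state is given at all times by an explicit piecewise linear formula.
This extends Yamada's theorem on two separated solitons to all states, and it identifies
the internal degree of freedom of each soliton in a composite state.
The main tool is a tau function formula for rigged configurations of arbitrary rectangles.
\end{abstract}

\section{Introduction}

The box ball system (BBS) of Takahashi and Satsuma \cite{TS} is a soliton cellular automaton
whose time evolutions are compositions of combinatorial $R$'s \cite{FOY,HHIKTT}.
Let $B^{r,s}$ be the $U'_q(\widehat{sl}_n)$-crystal of tableaux with $r$ rows and $s$ columns.
Yamada \cite{Y} introduced the BBS with boxes $B^{k,1}$ and carriers $B^{k,l}$, and proved the following.
\begin{itemize}
\item[(1)] Each element of $B^{k-1,d}\times B^{1,d}$, a crystal for $sl_k\oplus sl_{n-k}$,
gives a soliton of length $d$.
\item[(2)] Two separated solitons of different lengths scatter by $R\times R$.
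\item[(3)] Their phase shift is twice the smaller length plus the sum of the two energy functions.
\end{itemize}
These statements do not describe all states. Here is an orbit under the carrier $B^{2,2}$ for $k=2$, $n=4$.
A column is written as a pair of letters, and a dot is the vacuum column $12$.
\[
\begin{array}{c|cccccccccc}
t=0&13&13&\cdot&34&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
t=1&\cdot&\cdot&13&\cdot&34&13&\cdot&\cdot&\cdot&\cdot\\
t=2&\cdot&\cdot&\cdot&13&\cdot&13&24&13&\cdot&\cdot\\
t=3&\cdot&\cdot&\cdot&\cdot&13&\cdot&13&\cdot&24&13
\end{array}
\]
The column $34$ is not a soliton in the sense of (1). By itself it travels without change,
but the collision breaks it into two solitons. In \cite[Section 4]{Y} such objects are called
composite states, and the identification of their constituents is posed as a problem.

We recall the closest later work. The Kirillov--Schilling--Shimozono bijection \cite{KSS}
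with rigged configurations linearizes the time evolutions \cite{KOSTY}, and
Sakamoto \cite{Sa} computed the rigged configuration of a path from its local energies.
Liu and Scrimshaw \cite{LS} derived the two soliton rule, in type A and in several other types,
by deleting the node $k$ from a rigged configuration. Ryan and Solomon \cite{RS} extended the rule
to uncoupled solitons for $\widehat{gl}(m|n)$. For $k=1$ much more is known.
Kuniba, Sakamoto and Y.~Yamada \cite{KSY} expressed the bijection for tensor products of rows by
ultradiscrete tau functions, and deduced the general $N$ soliton solution.
A linearization by two tableaux and riggings was recently found for a different dynamics in \cite{IMSS}.

In this paper we prove the following for all $k$ and $n$.
\begin{itemize}
\item[(1)] States are in bijection with sequences of solitons, with arbitrary lengths and phases,
modulo the two body rule. A closed formula gives the state at every time,
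collisions included (Theorem \ref{th:main}).
\item[(2)] A composite state is a linear superposition of solitons of equal length.
Their phases and internal degrees of freedom can be read off explicitly
(Theorem \ref{th:scat} and Section \ref{sec:disc}).
\item[(3)] Every state resolves into such superpositions as $t\to\pm\infty$.
The outgoing solitons are obtained from the incoming ones by $R\times R$ and the energy functions
(Theorem \ref{th:scat}).
\end{itemize}
For $k=1$, and by duality for $k=n-1$, the $N$ soliton solution is due to \cite{KSY}.
For $2\le k\le n-2$ the results are new to our knowledge.
The key step is Theorem \ref{th:tau}, which extends the tau function formula of \cite{KSY} from rows to arbitrary
rectangles. The proof in \cite{KSY} goes through the KP hierarchy, whereas ours is a direct exchange argument.
From \cite{KSY} we take the form of the tau function, the idea of expressing phases by tau functions of a
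smaller algebra, and the use of a prefix to make a state highest.
The deletion of the node $k$ follows \cite{LS}, and the treatment of the time evolution follows \cite{KOSTY}.

\section{Box Ball System}
This section fixes the notation and states the known results that we use.

\subsection{The crystal $B^{r,s}$}
Fix $n\ge2$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard orthonormal basis of $\Z^n$, and set
$\alpha_a=\epsilon_a-\epsilon_{a+1}$, $\Lambda_a=\epsilon_1+\dots+\epsilon_a$ and $\Lambda_0=0$.
For $1\le r<n$ and $s\ge1$, the crystal $B^{r,s}$ consists of the semistandard tableaux of shape $(s^r)$
with letters $1,\dots,n$. We list a tableau by rows, as in $[12/34]$.
An element is \emph{highest} if $e_1,\dots,e_{n-1}$ kill it. Our tensor product convention is that of \cite{Y}:
$b\ot b'$ is highest if and only if $b$ is highest and $\varepsilon_a(b')\le\varphi_a(b)$ for $1\le a<n$.
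The highest elements of $B^{r,1}$ and $B^{r,s}$ are denoted by $1_r$ and $1_r^s$.

For $b\in B^{r,s}$ and $0\le a<n$ put
\[
m_a(b)=s\min(a,r)-\#\{\text{letters of $b$ that are}\le a\},
\]
and extend $m_a$ additively to tensor products. Then $m_0=0$, $m_a\ge0$, and the weight of $b$ is
$s\Lambda_r-\sum_a m_a(b)\alpha_a$. All $m_a(b)$ vanish only for $b=1_r^s$.
A column in $B^{r,1}$ is determined by its numbers $m_a$.

\subsection{Combinatorial $R$ and energy function}
Let $b\in B^{r,s}$ and $b'\in B^{r',s'}$, and let $b'\leftarrow\row(b)$ be the result of row inserting the
row word of $b$ into $b'$. Its shape is the highest weight of the $sl_n$-component of $b\ot b'$.
By \cite{Sh}, the combinatorial $R$ sends $b\ot b'$ to the unique
$\tilde b'\ot\tilde b\in B^{r',s'}\ot B^{r,s}$ with $\tilde b\leftarrow\row(\tilde b')=b'\leftarrow\row(b)$.
The energy function is
\[
H(b\ot b')=\nu-\min(r,r')\min(s,s'),
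\]
where $\nu$ counts the nodes of $b'\leftarrow\row(b)$ beyond the column $\max(s,s')$.
We have $R^2=1$ and $H\circ R=H$. Also $R(1_r^s\ot1_{r'}^{s'})=1_{r'}^{s'}\ot1_r^s$ and
$H(1_r^s\ot1_{r'}^{s'})=0$. We write $\simeq$ for a composition of $R$'s.

For $b=b_1\ot\dots\ot b_L$, let $b_j^{(i)}$ be the element obtained by carrying $b_j$ to the left,
to position $i$, by $R$'s. Set
\[
D(b)=-\sum_{i<j}H(b_i\ot b_j^{(i+1)}).
\]
If $q$ is any tensor product and $R(b\ot b')=\tilde b'\ot\tilde b$, the definition gives
\begin{equation}\label{eq:DD}
D(q\ot b\ot b')-D(q\ot b)-D(q\ot\tilde b')+D(q)=-H(b\ot b').
\end{equation}

\subsection{Box ball system}
Fix $1\le k<n$. A \emph{state} is a sequence $p=(p_x)_{x\in\Z}$ in $B^{k,1}$ with $p_x=1_k$ for all but
finitely many $x$. For large $K$ one has \cite{Y}
\[
1_k^l\ot p_{-K+1}\ot\dots\ot p_K\simeq p'_{-K+1}\ot\dots\ot p'_K\ot1_k^l ,
\]
and this defines the time evolution $T_l\,p=p'$. If $y_{x-1}\in B^{k,l}$ is the carrier arriving at site $x$,
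then $E_l(p)=-\sum_xH(y_{x-1}\ot p_x)$ is conserved.

We call $p$ the \emph{superposition} of states $p^1,\dots,p^N$, and write $p=\sum_ip^i$, if
$m_a(p_x)=\sum_im_a(p^i_x)$ for all $a$ and $x$. For states with disjoint supports this is juxtaposition.

\subsection{Rigged configurations}\label{subsec:rc}
The \emph{type} $Q$ of $B^{r_1,s_1}\ot\dots\ot B^{r_L,s_L}$ is the multiset of pairs $(r_j,s_j)$.
We also regard it as the sequence of weights $Q_h=\sum_{j:\,s_j\ge h}\Lambda_{r_j}$ $(h\ge1)$.
A \emph{string} $\sigma$ has a color $a(\sigma)\in\{1,\dots,n-1\}$, a length $\ell(\sigma)\ge1$ and a
rigging $J(\sigma)\in\Z$. For a finite family $X$ of strings put
\[
\gamma_h(X)=\sum_{\sigma\in X,\ \ell(\sigma)\ge h}\alpha_{a(\sigma)},\qquad
P_{a,\ell}=\sum_{h=1}^{\ell}\bigl(\alpha_a,\,Q_h-\gamma_h(X)\bigr).
\]
The \emph{corigging} of $\sigma$ is $\bar J(\sigma)=P_{a(\sigma),\ell(\sigma)}-J(\sigma)$, and $\sigma$ is
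\emph{singular} if $\bar J(\sigma)=0$. The set $\RC(Q)$ of rigged configurations consists of the unordered
families $X$ in which all riggings and coriggings are nonnegative.

There is a bijection $\Phi$ from the highest elements $b=b_1\ot\dots\ot b_L$ onto $\RC(Q)$ \cite{KSS}.
See \cite{Sch} for the crystal formulation, with the opposite order of factors.
The inverse reads $b_L$, then $b_{L-1}$, and so on. Each tableau is read column by column from the left,
and each column from the bottom, by the following two steps.
\begin{itemize}
\item[(S)] If the last pair of the type is $(r,s)$ with $s>1$, replace it by $(r,s-1),(r,1)$ and keep $X$.
\item[(D)] If the last pair is $(r,1)$, set $\ell_{r-1}=1$. For $a=r,r+1,\dots$ select a shortest singular string
$\sigma_a$ of color $a$ with length $\ell_a\ge\ell_{a-1}$. The first $a\le n$ for which there is none is the letter read.
Replace $(r,1)$ by $(r-1,1)$, or delete it if $r=1$. Shorten each selected string by one and reset its rigging so
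that it is singular again. Keep all other riggings, and discard strings of length $0$.
\end{itemize}
We use three properties of $X=\Phi(b)$.
\begin{itemize}
\item[(K1)] Each step gives a rigged configuration of the new type. After $b_L,\dots,b_{j+1}$ have been read,
what remains is $\Phi(b_1\ot\dots\ot b_j)$. The total length of the strings of color $a$ in $X$ is $m_a(b)$.
\item[(K2)] If $b\simeq b'$, then $\Phi(b)=\Phi(b')$ \cite[Lemma 8.5]{KSS}.
\item[(K3)] $D(b)=\sum_{\sigma\in X}\bar J(\sigma)+\frac12\sum_h|\gamma_h(X)|^2$ \cite[Theorem 9.1]{KSS}.
\end{itemize}
In \cite{Sch}, (K3) appears with riggings and with the energy taken in the opposite direction.
The evacuation theorem of \cite{KSS} exchanges the two forms.

\section{Solitons}
We first describe single solitons and state the main theorems. The proofs occupy the last two subsections.

\subsection{One soliton state}
Let $\B_d$ be the set of $u\in B^{k,d}$ whose first $k-1$ rows $u_{<k}$ have letters $\le k$ and whose last row
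$u_k$ has letters $>k$. Thus $\B_d=B^{k-1,d}\times B^{1,d}$ is a crystal for $\lev=sl_k\oplus sl_{n-k}$.
A \emph{soliton} is a symbol $\zeta^cu$ with $c\in\Z$ and $u\in\B_d$. It has length $d$, phase $c$ and internal
degree of freedom $u$. Its one soliton state $p$ has the columns of $u$, taken from right to left, at the sites
$c+1,\dots,c+d$ \cite{Y}.

A column of $u$ arises from $1_k$ by removing a letter $i\le k$ and adding a letter $j>k$. It has $m_a=1$ for
$i\le a<j$, and $m_a=0$ otherwise. From left to right in $u$, $i$ weakly decreases and $j$ weakly increases. Hence
\begin{equation}\label{eq:one}
m_a(p_x)=\begin{cases}1&\text{if }c<x\le c+m_a(u),\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular the numbers $m_a(u)$ determine $u$, and $0\le m_a(u)\le m_k(u)=d$.

For $u\in\B_d$ and $v\in\B_{d'}$, let $\tilde v\ot\tilde u\in\B_{d'}\ot\B_d$ be the image of $u\ot v$ under
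$R\times R$, and put
\[
\delta(u,v)=2\min(d,d')+H(u_{<k}\ot v_{<k})+H(u_k\ot v_k).
\]
For $k=1$ the first energy is $0$. The two body rule of \cite{Y} is the involution
\[
\tilde R:\ \zeta^cu\ot\zeta^{c'}v\longmapsto\zeta^{c'-\delta}\tilde v\ot\zeta^{c+\delta}\tilde u,
\qquad\delta=\delta(u,v).
\]
We use it for all $d$ and $d'$, including $d=d'$.

\begin{lemma}\label{lem:delta}
We have $0\le\delta(u,v)\le2\min(d,d')$. If $d=d'$, then $\delta(u,v)\ge m_a(u)-m_a(v)$ for all $a$.
\end{lemma}

\begin{proof}
Let $y,y'$ be rows of lengths $d,d'$. Then $y'\leftarrow\row(y)$ has shape $(d+d'-j,j)$ with
$0\le j\le\min(d,d')$, and $H(y\ot y')=-j$. By Schensted's theorem, $d+d'-j$ is the greatest length of a weakly
increasing subword of $y'y$. One such subword consists of the letters $\le a$ of $y'$ followed by the letters
$>a$ of $y$. For $d=d'$ this gives
\[
d+H(y\ot y')\ge\#\{\text{letters}>a\text{ in }y\}-\#\{\text{letters}>a\text{ in }y'\}.
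\]
For $y=u_k$, $y'=v_k$ and $a>k$, the right side is $m_a(u)-m_a(v)$.

Next replace each column of $u_{<k}$ and of $v_{<k}$ by the letter $k+1-i$, where $i$ is its missing letter.
This gives rows, and it is an isomorphism of $sl_k$-crystals up to the diagram automorphism $a\mapsto k-a$.
It takes the component of shape $((d+d')^{k-2},d+d'-j,j)$, where $H=-j$, to the component of shape $(d+d'-j,j)$.
It also turns $m_a$ into the number of letters $>k-a$. So the same bounds hold for $u_{<k}\ot v_{<k}$ and $0<a<k$.

Thus $\delta$ is a sum of two numbers in $[0,\min(d,d')]$. If $d=d'$ and $a\ne0,k$, one of them is at least
$m_a(u)-m_a(v)$. If $d=d'$ and $a=0$ or $k$, this difference is $0$.
\end{proof}

\subsection{The scattering rule of solitons}
A \emph{word} is any finite sequence of solitons
\[
w=\zeta^{c_1}u_1\ot\dots\ot\zeta^{c_N}u_N,\qquad u_i\in\B_{d_i},\quad N\ge0.
\]
Two words are \emph{equivalent} if they are related by applying $\tilde R$ repeatedly to adjacent factors.
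We put $\|w\|=\sum_id_i$ and $[N]=\{1,\dots,N\}$. The word $T_lw$ is obtained by replacing each $c_i$ by
$c_i+\min(l,d_i)$.

\begin{definition}
A word is \emph{incoming} (resp.\ \emph{outgoing}) if its lengths weakly decrease (resp.\ increase) and
\begin{equation}\label{eq:gap}
c_{i+1}-c_i\ge\delta(u_i,u_{i+1})\qquad\text{whenever }d_i=d_{i+1}.
\end{equation}
\end{definition}

For $S=\{i_1<i_2<\cdots\}\subset[N]$, use $\tilde R$ to carry the soliton $i_1$ to the first position,
then $i_2$ to the second, and so on. Let $w^S=\zeta^{c^S_1}u^S_1\ot\zeta^{c^S_2}u^S_2\ot\cdots$ consist of the
first $|S|$ factors of the result. For $0\le a<n$ and $x\in\Z$ define
\begin{equation}\label{eq:tauw}
\tau_a(w;x)=\max_{S\subset[N]}\ \sum_{j=1}^{|S|}\bigl(x-c_j^S-m_a(u_j^S)\bigr).
\end{equation}

\begin{theorem}\label{th:main}
\begin{itemize}
\item[(1)] For every word $w$ there is a unique state $p=\Psi(w)$ such that
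\begin{equation}\label{eq:sol}
\sum_{y\le x}m_a(p_y)=\tau_0(w;x)-\tau_a(w;x)\qquad(x\in\Z,\ 1\le a<n).
\end{equation}
\item[(2)] Every state is of the form $\Psi(w)$, and $\Psi(w)=\Psi(w')$ if and only if $w$ and $w'$ are
equivalent. Each equivalence class contains exactly one incoming word and exactly one outgoing word.
\item[(3)] For all $l\ge1$, $T_l\Psi(w)=\Psi(T_lw)$ and $E_l(\Psi(w))=\sum_i\min(l,d_i)$.
\end{itemize}
\end{theorem}

By (\ref{eq:one}), $\Psi(\zeta^cu)$ is the one soliton state. By (2) and (3), $T_l$ is invertible.

\begin{theorem}\label{th:scat}
\begin{itemize}
\item[(1)] If all lengths in $w$ are equal and (\ref{eq:gap}) holds, then $\Psi(w)=\sum_i\Psi(\zeta^{c_i}u_i)$.
\item[(2)] If $w=w'\ot w''$ and every phase in $w''$ exceeds every phase in $w'$ by at least $4\|w\|$, then
$\Psi(w)=\Psi(w')+\Psi(w'')$.
\item[(3)] Let $p$ be any state, with incoming word $w^-$ and outgoing word $w^+$. Write
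$w^\pm=\bigotimes_i\zeta^{c_i^\pm}u_i^\pm$, with lengths $d_i^\pm$.
Suppose that at most one of the distinct lengths is $\ge l$. Then
\[
T_l^{\pm t}\,p=\sum_i\Psi\bigl(\zeta^{c_i^\pm\pm t\min(l,d_i^\pm)}u_i^\pm\bigr)
\qquad\text{for }t\ge4\|w^\pm\|+\max_{i,j}(c_i^\pm-c_j^\pm).
\]
The word $w^+$ is obtained from $w^-$ by moving each soliton past all the shorter ones with $\tilde R$,
in any order.
\end{itemize}
\end{theorem}

\begin{remark}
By (2), a state of widely separated solitons is $\Psi$ of the word that one reads from it.
For two such solitons with $d_1>d_2$, the condition on $l$ in (3) is $l>d_2$, and (3) is the main theorem of \cite{Y}.
\end{remark}

\begin{example}
The orbit in the introduction starts from $\Psi(w^-)$, where
\begin{align*}
w^-&=\zeta^0[11/33]\ot\zeta^3[1/3]\ot\zeta^3[2/4],\\
w^+&=\zeta^1[1/3]\ot\zeta^3[1/3]\ot\zeta^2[12/34].
\end{align*}
Since $\delta([1/3],[2/4])=0$, the two short solitons may share a site, and their superposition is the column $34$.
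The long soliton shifts them by $2$ and by $0$, which separates them.
\end{example}

\begin{example}
Let $k=3$ and $n=6$. At time $3$, the three soliton example of \cite[Section 3.2]{Y} has the word
\[
w=\zeta^9[222/333/445]\ot\zeta^{12}[12/23/46]\ot\zeta^{14}[1/3/5].
\]
One finds $w^{\{2\}}=\zeta^9[22/33/45]$ and $w^{\{3\}}=\zeta^{12}[2/3/5]$. Both $w^{\{1,3\}}$ and $w^{\{2,3\}}$
end with $\zeta^{14}[1/2/4]$. Hence $\tau_a=\max(0,\,x-A_1,\,2x-A_2,\,3x-A_3)$ with
\[
\begin{array}{c|cccccc}
a&0&1&2&3&4&5\\\hline
A_1&9&11&11&11&10&9\\
A_2&21&25&25&26&23&22\\
A_3&35&39&40&41&38&36
\end{array}
\]
Formula (\ref{eq:sol}) gives the columns $235,234,123,236,234,145$ at the sites $10,\dots,15$.
This is the state in mid-collision that is displayed in \cite{Y}.
\end{example}

\subsection{Tau function of a rigged configuration}
Let $\lambda=(\lambda_h)_{h\ge1}$ be a sequence in $\Z^n$. For a family $X$ of strings and $Z\subset X$, set
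\begin{gather*}
C(Z;\lambda)=\sum_{\sigma\in Z}J(\sigma)+\sum_{h\ge1}\Bigl(\tfrac12|\gamma_h(Z)|^2-(\lambda_h,\gamma_h(Z))\Bigr),\\
\tau(X;\lambda)=-\min_{Z\subset X}C(Z;\lambda).
\end{gather*}
Taking $Z=\emptyset$ shows that $\tau\ge0$. We write $Q-\Lambda_a$ for the sequence $(Q_h-\Lambda_a)_{h\ge1}$.

\begin{theorem}\label{th:tau}
Let $b=b_1\ot\dots\ot b_L$ be a highest element of $B^{r_1,s_1}\ot\dots\ot B^{r_L,s_L}$, and let $X=\Phi(b)$.
Let $Q^{(j)}$ be the type of the first $j$ factors. For $0\le j\le L$ and $0\le a<n$,
\[
\tau(X;Q^{(j)}-\Lambda_a)=D(b_1\ot\dots\ot b_j)-m_a(b_1\ot\dots\ot b_j).
\]
For $j=L$ the minimum of $C$ is attained at $Z=X$.
\end{theorem}

The case where all $r_i=1$ is due to \cite{KSY}. We prove the theorem by showing that the step (D) preserves $\tau$.

Let $X\in\RC(Q)$, and put $\eta_h=Q_h-\lambda_h$ and $U=X\setminus Z$. We have
$\sum_{\sigma\in U}(J+\bar J)(\sigma)=\sum_h(Q_h-\gamma_h(X),\gamma_h(U))$. Expanding
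$\gamma_h(Z)=\gamma_h(X)-\gamma_h(U)$ therefore gives
\begin{equation}\label{eq:F}
C(Z;\lambda)-C(X;\lambda)=\sum_{\sigma\in U}\bar J(\sigma)+\frac12\sum_h\bigl(|\omega_h|^2-|\eta_h|^2\bigr),
\qquad\omega_h=\eta_h-\gamma_h(U).
\end{equation}
Write $\lambda\preceq Q$ if $(\alpha_a,\eta_h)\ge(\alpha_a,\eta_{h+1})\ge0$ for all $a$ and $h$.
In the next two proofs we allow strings of length $0$ and rigging $0$. They are singular and do not affect $C$.

\begin{lemma}\label{lem:ex}
Let $X\in\RC(Q)$ and $\lambda\preceq Q$. Let $A\subset X$ be a set of singular strings with distinct colors.
Then $C(\,\cdot\,;\lambda)$ has a minimizer $Z$ such that every $\sigma\in A\cap Z$, of color $a$ and length $\ell$,
satisfies the following.
\begin{itemize}
\item[(i)] $\ell\ge1$ and $(\alpha_a,\omega_\ell)=(\alpha_a,\omega_{\ell+1})=0$.
\item[(ii)] $(\alpha_a,\eta_\ell-\eta_{\ell+1})=0$, and $U$ has no string of length $\ell$ and color $a\pm1$.
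\end{itemize}
\end{lemma}

\begin{proof}
Choose a minimizer with $|A\cap U|$ maximal, and let $\sigma\in A\cap Z$. If we move $\sigma$ into $U$ and move at most
one other string of color $a$ out of $U$, then $|A\cap U|$ increases. So any such move strictly increases $C$.

Put $g_h=(\alpha_a,\omega_h)$, and let $N_{a,h}$ be the number of strings of color $a$ and length $h$ in $U$. Then
\begin{equation}\label{eq:g}
g_h-g_{h+1}=(\alpha_a,\eta_h-\eta_{h+1})+N_{a-1,h}+N_{a+1,h}-2N_{a,h}.
\end{equation}
In particular $g_h\ge g_{h+1}$ whenever $N_{a,h}=0$.

Let $\rho\in U$ be a longest string of color $a$ with length $\ell'\le\ell$, and exchange it with $\sigma$.
If there is none, just move $\sigma$ into $U$, and read $\ell'=0$ and $\bar J(\rho)=0$.
This subtracts $\alpha_a$ from $\omega_h$ for $\ell'<h\le\ell$. By (\ref{eq:F}),
\[
-\bar J(\rho)+\sum_{\ell'<h\le\ell}(1-g_h)>0.
\]
Hence $\ell'<\ell$, so that $\ell\ge1$ and $N_{a,\ell}=0$. Moreover $g_h\le0$ for some $h$ in this range.
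Since $g_{\ell'+1}\ge\dots\ge g_\ell$, we get $g_\ell\le0$.

Now let $\rho\in U$ be a shortest string of color $a$ with length $\ell''>\ell$. Exchanging it with $\sigma$ gives
\[
-\bar J(\rho)+\sum_{\ell<h\le\ell''}(1+g_h)>0.
\]
Since $g_{\ell+1}\ge\dots\ge g_{\ell''}$, we get $g_{\ell+1}\ge0$. If there is no such $\rho$, then
$\gamma_{\ell+1}(U)$ does not involve $\alpha_a$, and again $g_{\ell+1}\ge(\alpha_a,\eta_{\ell+1})\ge0$.

Thus $0\ge g_\ell\ge g_{\ell+1}\ge0$, which is (i). Now (ii) follows from (\ref{eq:g}) with $h=\ell$.
\end{proof}

\begin{proposition}\label{pr:inv}
Suppose that the step (D) takes $X\in\RC(Q)$ to $X'\in\RC(Q')$. If $\lambda\preceq Q$ and $\lambda\preceq Q'$,
then $\tau(X;\lambda)=\tau(X';\lambda)$.
\end{proposition}

\begin{proof}
Keep the strings of length $0$ in $X'$, so that $X$ and $X'$ have the same index set. Primes refer to $X'$.
Let $A=\{\sigma_r,\sigma_{r+1},\dots\}$ be the selected strings, with lengths $\ell_r\le\ell_{r+1}\le\cdots$ in $X$.
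They are singular in both $X$ and $X'$. Put
\[
W_h=Q_h-\gamma_h(X),\qquad W'_h=Q'_h-\gamma'_h(X'),\qquad\theta_h=\sum_{i\le h}(W_i-W_i').
\]
Since $Q-Q'=(\epsilon_r,0,0,\dots)$, we have $\theta_h=\epsilon_r-\sum_{a:\,\ell_a\le h}\alpha_a$ for $h\ge1$,
while $\theta_0=0$. If $\ell_a=h$, then
\[
J(\sigma_a)-J'(\sigma_a)=P_{a,h}-P'_{a,h-1}=(\alpha_a,\theta_{h-1}+W_h)=(\alpha_a,\theta_h+W'_h).
\]
For a subset $Z$, let $\beta_h=\gamma_h(Z)-\gamma'_h(Z)$. This is the sum of the $\alpha_a$ with $\sigma_a\in Z$ and
$\ell_a=h$. Using $\omega_h=W_h+\gamma_h(Z)-\lambda_h$ and its primed version, we obtain two expressions:
\begin{align}
C(Z;\lambda)-C'(Z;\lambda)
&=\sum_h\Bigl((\beta_h,\omega_h)+(\beta_h,\theta_{h-1})-\tfrac12|\beta_h|^2\Bigr)\label{eq:d1}\\
&=\sum_h\Bigl((\beta_h,\omega'_h)+(\beta_h,\theta_h)+\tfrac12|\beta_h|^2\Bigr).\label{eq:d2}
\end{align}
Let $A_h=\{\sigma_a:\ell_a=h\}$. If $A_h$ is not empty, its colors form an interval $i,\dots,j-1$.
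Then $\theta_h=\epsilon_j$, and $\theta_{h-1}=\epsilon_i$ provided that $h\ge2$.
If $A_h\subset Z$, then $\beta_h=\epsilon_i-\epsilon_j$ and $\frac12|\beta_h|^2=1$.

First let $Z$ be the minimizer of $C$ given by Lemma \ref{lem:ex}. By (ii), each $A_h$ lies entirely in $Z$ or
entirely in $U$. By (i), $(\beta_h,\omega_h)=0$. So the terms of (\ref{eq:d1}) with $h\ge2$ vanish.
If $A_1$ is not empty, it contains $\sigma_r$. Since
\[
(\alpha_r,\eta_1-\eta_2)=(\alpha_r,\eta'_1-\eta'_2)+1>0,
\]
(ii) forces $\sigma_r\in U$. Hence $\beta_1=0$. Therefore $C'(Z;\lambda)=C(Z;\lambda)$, and $\min C'\le\min C$.

Next let $Z$ be the minimizer of $C'$ given by Lemma \ref{lem:ex}. The strings of $A_h$ have length $h-1$ in $X'$.
As before, each $A_h$ lies entirely in $Z$ or entirely in $U$. By (i), $A_1\subset U$ and $(\beta_h,\omega'_h)=0$.
So every term of (\ref{eq:d2}) vanishes, and $\min C\le\min C'$.
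\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tau}]
Put $\lambda=Q^{(j)}-\Lambda_a$. Every type $Q$ that occurs while $b_L,\dots,b_{j+1}$ are read contains
$Q^{(j)}$ as a submultiset, so $\lambda\preceq Q$. The step (S) does not change $X$.
By Proposition \ref{pr:inv} and (K1), we may therefore assume $j=L$. Write $Q=Q^{(L)}$.

Now $\eta_h=\Lambda_a$. Each $\omega_h$ is an integer vector with coordinate sum $a$, so
$|\omega_h|^2\ge a=|\eta_h|^2$. By (\ref{eq:F}), the minimum is attained at $Z=X$. Hence
\[
\tau(X;\lambda)=-C(X;Q)-\sum_h(\Lambda_a,\gamma_h(X)).
\]
The last sum is $m_a(b)$ by (K1). Formula (\ref{eq:F}) for the sequence $Q$ and $Z=\emptyset$, together with (K3),
gives $-C(X;Q)=D(b)$.
\end{proof}

\subsection{Proof of the main theorems}
Let $I'=\{1,\dots,n-1\}\setminus\{k\}$. We apply Section \ref{subsec:rc} and Theorem \ref{th:tau} also to $\lev$,
one summand at a time, with colors in $I'$. Then $R$ means $R\times R$, and $H$, $D$ and $\tau$ are sums over the two
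summands. A summand $sl_1$ contributes nothing. A factor $\B_d$ contributes $(k-1,d)$ and $(k+1,d)$ to the type.
For $a\in I'$, the number $m_a(u)$ is the same for $\lev$ as for $sl_n$. The two algebras are linked by
\begin{equation}\label{eq:levi}
(\alpha_a,-\alpha_k)=(\alpha_a,\Lambda_{k-1}+\Lambda_{k+1})\qquad(a\in I').
\end{equation}
Thus a string of color $k$ and length $d$ acts on the other colors as a factor $\B_d$.

Fix positive integers $M$ and $K$. Let $V=\bigotimes_{a\in I'}1_a^{\ot M}$, of type $Q_V$.
For $\lev$ we read $1_a$ as the highest column attached to the node $a$ in its summand.
For $x\ge-K$, let $Q(x)$ consist of $Q_V$ and $K+x$ copies of $(k,1)$.

Let $w$ be a word such that $V\ot u_1\ot\dots\ot u_N$ is highest for $\lev$. This holds when $M$ is large,
and it is preserved by $\tilde R$. Let $Y$ be the rigged configuration of this element.
For $S\subset[N]$, let $Q^S$ consist of $Q_V$ and the pairs $(k\pm1,d_i)$ with $i\in S$. Put $\kappa(S)=\tau(Y;Q^S)$.
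By (K2) and Theorem \ref{th:tau},
\begin{equation}\label{eq:kappa}
\kappa(S)=D(V\ot u_1^S\ot u_2^S\ot\cdots),\qquad
\tau(Y;Q^S-\Lambda_a)=\kappa(S)-\sum_jm_a(u_j^S)\quad(a\ne k).
\end{equation}
Also $\kappa(\emptyset)=0$ and $\tau(Y;Q^S-\Lambda_k)=\kappa(S)$. Define
\begin{equation}\label{eq:J}
J_i=c_i+K-d_i-2\sum_{j<i}\min(d_i,d_j)+\kappa([i])-\kappa([i-1]).
\end{equation}
Let $X(w)$ consist of $Y$ and of $N$ strings of color $k$, with lengths $d_i$ and riggings $J_i$.

\begin{lemma}\label{lem:coord}
\begin{itemize}
\item[(1)] The word $w$ is determined by $Y$ and the list $(d_1,J_1),\dots,(d_N,J_N)$.
Applying $\tilde R$ at the positions $i,i+1$ keeps $Y$ and exchanges these two entries of the list.
\item[(2)] If $d_i=d_{i+1}$, then $J_{i+1}-J_i=c_{i+1}-c_i-\delta(u_i,u_{i+1})$.
\item[(3)] $\tau_a(w;x)=\tau(X(w);Q(x)-\Lambda_a)$ for $x\ge-K$ and $0\le a<n$.
\end{itemize}
\end{lemma}

\begin{proof}
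The $u_i$ are recovered from $Y$ and the lengths by $\Phi^{-1}$, and then the $c_i$ from (\ref{eq:J}).
By (K2), $\tilde R$ keeps $Y$. Put $S_i=[i-1]\cup\{i+1\}$. By (\ref{eq:DD}) and (\ref{eq:kappa}),
\begin{equation}\label{eq:second}
\kappa([i+1])-\kappa([i])-\kappa(S_i)+\kappa([i-1])=2\min(d_i,d_{i+1})-\delta(u_i,u_{i+1}).
\end{equation}
After $\tilde R$, position $i$ holds a soliton of length $d_{i+1}$ and phase $c_{i+1}-\delta$. Its rigging is
\[
c_{i+1}-\delta+K-d_{i+1}-2\sum_{j<i}\min(d_{i+1},d_j)+\kappa(S_i)-\kappa([i-1]),
\]
which equals $J_{i+1}$ by (\ref{eq:second}). The sum $J_i+J_{i+1}$ is unchanged, because $c_i+c_{i+1}$ is.
The other riggings are also unchanged. This proves (1).
If $d_i=d_{i+1}$, then $\kappa(S_i)=\kappa([i])$, and (2) follows from (\ref{eq:J}) and (\ref{eq:second}).

By (1), we may sum (\ref{eq:J}) over the factors of $w^S$. Together with (\ref{eq:kappa}) and $m_k(u_i)=d_i$, this gives
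\begin{equation}\label{eq:sum}
\sum_j\bigl(c_j^S+m_a(u_j^S)\bigr)=\sum_{i\in S}\bigl(J_i-K+(\Lambda_a,\alpha_k)d_i\bigr)
+\sum_{i,j\in S}\min(d_i,d_j)-\tau(Y;Q^S-\Lambda_a).
\end{equation}
The same formula holds for the first $|S|$ factors of any equivalent word in which the solitons of $S$ come first,
in any order. On the other hand, let $Z\subset X(w)$ consist of $Z_0\subset Y$ and the strings of color $k$ indexed by $S$.
By (\ref{eq:levi}),
\[
C(Z;Q(x)-\Lambda_a)=\sum_{i\in S}\bigl(J_i-K-x+(\Lambda_a,\alpha_k)d_i\bigr)
+\sum_{i,j\in S}\min(d_i,d_j)+C(Z_0;Q^S-\Lambda_a).
\]
By (\ref{eq:sum}), the minimum of this over $Z_0$ is the negative of the term of $S$ in (\ref{eq:tauw}).
This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(1) Uniqueness holds because a column is determined by its numbers $m_a$.
Call $(M,K)$ \emph{adapted} to $w$ if $V\ot u_1\ot\dots\ot u_N$ is highest for $\lev$, $X(w)\in\RC(Q(K))$, and
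$\tau_0(w;-K)=0$. This holds if we take first $M$ and then $K$ large enough.
Indeed, the strings of $Y$ have the same coriggings in $X(w)$ as in $Y$, by (\ref{eq:levi}).
The strings of color $k$ have riggings and coriggings $K+O(1)$ as $K\to\infty$.

Let $(M,K)$ be adapted, and write $\Phi^{-1}(X(w))=v\ot p_{-K+1}\ot\dots\ot p_K$, where $v$ has the same factors
$B^{a,1}$ as $V$. By Theorem \ref{th:tau} and Lemma \ref{lem:coord}(3),
\[
m_a(v)+\sum_{-K<y\le x}m_a(p_y)=\tau_0(w;x)-\tau_a(w;x)\qquad(-K\le x\le K).
\]
For $x\le-K$ we have $0\le\tau_a(w;x)\le\tau_0(w;x)\le\tau_0(w;-K)=0$. In particular $v=V$.
For $x=K$, all the maxima (\ref{eq:tauw}) are attained at $S=[N]$, by the last assertion of Theorem \ref{th:tau}.
This term has the largest slope, so the same is true for $x\ge K$, and $\tau_0-\tau_a$ is constant there.
Thus (\ref{eq:sol}) holds on all of $\Z$ if we put $p_x=1_k$ outside $(-K,K]$. We have shown that
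\begin{equation}\label{eq:PhiX}
\Phi(V\ot p_{-K+1}\ot\dots\ot p_K)=X(w)\quad\text{if $p=\Psi(w)$ and $(M,K)$ is adapted to $w$.}
\end{equation}

(2) Let $p$ be a state. Take $M$ and $K$ so large that $p$ is supported in $(-K,K]$ and
$V\ot p_{-K+1}\ot\dots\ot p_K$ is highest. Let $X$ be its rigged configuration. List its strings of color $k$ in any
order, with lengths $d_i$ and riggings $J_i$, and let $Y$ consist of the other strings.
By (\ref{eq:levi}), $Y$ is a rigged configuration for $\lev$ of type $Q^{[N]}$.
Let $v\ot u_1\ot\dots\ot u_N$ be the corresponding highest element. For $a\in I'$, Theorem \ref{th:tau} gives
\[
m_a(v)=\tau(Y;Q_V)-\tau(Y;Q_V-\Lambda_a)\le\tau(Y;Q_V)\le\tau(X;Q_V)=D(V)=0.
\]
So $v=V$. Define the phases $c_i$ by (\ref{eq:J}). The resulting word has $X(w)=X$ and
$\tau_0(w;-K)=\tau(X;Q_V)=0$. Hence $(M,K)$ is adapted to $w$, and $p=\Psi(w)$ by (\ref{eq:PhiX}).

Given $w$ and $w'$, choose $(M,K)$ adapted to both. By (\ref{eq:PhiX}), $\Psi(w)=\Psi(w')$ if and only if
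$X(w)=X(w')$. This means that $Y$ is the same for both words and that their lists differ by a permutation.
By Lemma \ref{lem:coord}(1), this is the equivalence of $w$ and $w'$.
By Lemma \ref{lem:coord}(2), condition (\ref{eq:gap}) says that $J_i\le J_{i+1}$ whenever $d_i=d_{i+1}$.
So exactly one arrangement of the list is incoming, and exactly one is outgoing.

(3) Choose $(M,K)$ adapted to $w$ and to $T_lw$. Let $b$ and $b'$ be the highest elements with $\Phi(b)=X(w)$ and
$\Phi(b')=X(T_lw)$, as in (\ref{eq:PhiX}). By (\ref{eq:J}), $X(T_lw)$ is obtained from $X(w)$ by adding
$\min(l,d_i)$ to each $J_i$. Regard $X(T_lw)$ as a rigged configuration for $Q(K)$ with one extra pair $(k,l)$.

If the extra pair is placed first, the coriggings are those of $X(w)$ for $Q(K)$.
The letters read by (S) and (D) depend only on colors, lengths and coriggings. So we read $1_k^l\ot b$.
If the extra pair is placed last, then no string is selected while it is read.
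Indeed, in each step (D) the last pair $(r,1)$ makes all coriggings of color $r$ positive. So we read $b'\ot1_k^l$.
By (K2) and the injectivity of $\Phi$,
\[
1_k^l\ot b\simeq b'\ot1_k^l.
\]
The carrier passes through $V$ without change. Hence $T_l\Psi(w)=\Psi(T_lw)$.

Finally, the definition of $D$ and $H\circ R=H$ give $E_l(\Psi(w))=D(b'\ot1_k^l)-D(b')$.
By (K3), this is the total increase of the coriggings caused by the extra pair, namely $\sum_i\min(l,d_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:scat}]
(1) When all lengths are equal, the right side of (\ref{eq:sum}) is $\sum_{i\in S}J_i$ plus a quantity that depends on
$S$ only through $|S|$. By Lemma \ref{lem:coord}(2), $J_1\le\dots\le J_N$.
So among the subsets of size $j$, the largest term of (\ref{eq:tauw}) is that of $S=[j]$.
By (\ref{eq:gap}) and Lemma \ref{lem:delta},
\begin{equation}\label{eq:mono}
c_1+m_a(u_1)\le c_2+m_a(u_2)\le\dots\le c_N+m_a(u_N)\qquad(0\le a<n).
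\end{equation}
Therefore
\[
\tau_a(w;x)=\max_{0\le j\le N}\sum_{i\le j}\bigl(x-c_i-m_a(u_i)\bigr)
=\sum_i\max\bigl(0,\,x-c_i-m_a(u_i)\bigr).
\]
The last sum is $\sum_i\tau_a(\zeta^{c_i}u_i;x)$, so the claim follows from (\ref{eq:sol}).

(2) Let $i\notin S$. Carry the solitons of $S$ to the front, and then carry the soliton $i$ to position $|S|+1$,
where it becomes $\zeta^{c^*}u^*$. By the sentence after (\ref{eq:sum}), the term of $S\cup\{i\}$ in (\ref{eq:tauw})
exceeds the term of $S$ by $x-c^*-m_a(u^*)$.
The soliton $i$ has crossed each other soliton at most once, so $|c^*-c_i|\le2(\|w\|-d_i)$ by Lemma \ref{lem:delta}.
Also $0\le m_a(u^*)\le d_i$. Hence every maximizing subset contains $i$ if $x\ge c_i+2\|w\|$, and none contains $i$ if
$x\le c_i-2\|w\|$. The same holds for the words $w'$ and $w''$.

We may assume that $w'$ is not empty. Let $x_0$ be its largest phase plus $2\|w\|$.
For $x\le x_0$, a maximizing subset contains no soliton of $w''$. So $\tau_a(w;x)=\tau_a(w';x)$ and $\tau_a(w'';x)=0$.
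For $x\ge x_0$, a maximizing subset $S$ contains all of $w'$. For such $S$ we have $w^S=w'\ot(w'')^{S''}$,
where $S''$ is the part of $S$ in $w''$. In both cases $\tau_a(w;x)=\tau_a(w';x)+\tau_a(w'';x)$.

(3) By Theorem \ref{th:main}, $T_l^{\pm t}p=\Psi(T_l^{\pm t}w^\pm)$. Cut this word into blocks of equal length.
By the hypothesis on $l$, the quantity $\pm\min(l,d_i^\pm)$ increases by at least $1$ from each block to the next.
For $t$ in the stated range, we may therefore split off the blocks one at a time by (2).
Each block satisfies (\ref{eq:gap}), so (1) applies to it.

Moving longer solitons past shorter ones sorts the list of Lemma \ref{lem:coord} by length, and it keeps the order of
the entries of equal length. So it turns the incoming arrangement into the outgoing one, in whatever order the moves are made.
\end{proof}

\section{Discussion}\label{sec:disc}
We return to the problem of \cite[Section 4]{Y}. Suppose that a state $p$ has $E_l(p)=N\min(l,d)$ for all $l$.
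By Theorems \ref{th:main} and \ref{th:scat}, it is the superposition of a unique sequence of $N$ solitons of length $d$
that satisfies (\ref{eq:gap}). Conversely, every such sequence gives a state, and $T_l$ translates this state by
$\min(l,d)$. To read off the solitons, put $G_a(z)=\sum_xm_a(p_x)z^{x-1}$. By (\ref{eq:one}),
\[
\sum_iz^{c_i}=\frac{1-z}{1-z^d}\,G_k(z),\qquad
\sum_iz^{c_i+m_a(u_i)}=\sum_iz^{c_i}-(1-z)G_a(z).
\]
By (\ref{eq:mono}), the exponents in each sum weakly increase with $i$. So these two formulas determine all $c_i$ and all
$m_a(u_i)$, and hence all $u_i$. Applied to the blocks in Theorem \ref{th:scat}(3), they recover the words $w^\pm$ of an
arbitrary state from its distant past and future.

The three composite states listed in \cite{Y} have $k=2$. With the first column at site $1$, they decompose as follows.
\[
\begin{array}{lll}
(a)&24,\ 16&\zeta^0[2/4]\ot\zeta^1[1/6]\\[2pt]
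(b)&24,\ 35,\ 25&\zeta^0[12/34]\ot\zeta^1[22/55]\\[2pt]
(c)&24,\ 13,\ 24,\ 35,\ 25\quad&\zeta^0[12/34]\ot\zeta^2[12/34]\ot\zeta^3[22/55]
\end{array}
\]
In each case (\ref{eq:gap}) holds with equality. In (b) and (c), the column $35$ is the superposition of the
columns $13$ and $25$, which belong to different solitons.

Theorem \ref{th:tau} gives the weight of every factor of a highest element. It is therefore a closed formula for
$\Phi^{-1}$ on any tensor product of rows and columns. For a general rectangle the weight does not determine the tableau,
and we have not obtained an analogue of (\ref{eq:sol}) that determines the state when the boxes are $B^{k,s}$ with
$s>1$ and $2\le k\le n-2$.

\end{document}
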